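\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Integral Bakry-\'Emery bounds without gradient bounds]
{Comparison geometry for integral Bakry-\'Emery Ricci tensor bounds without gradient bounds on the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Petersen-Wei type mean curvature estimate on smooth metric measure spaces with an arbitrary potential. It holds for all $p>n/2$ and all radii, and its constant is optimal. It contains an estimate of Wu, answers a question of his, and yields $L^p$ versions of the Wei-Wylie comparisons for bounded potentials. We also prove a relative volume comparison when the density only satisfies the Muckenhoupt $A_s$ condition on one ball. This holds for $p>N/2$, with an explicit volume exponent $N=N(n,s)$. For $n\ge3$, both the range of $p$ and the exponent are optimal.
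\end{abstract}
\maketitle

\section{Introduction and main results}

Petersen and Wei \cite{PW} showed that the Laplacian and Bishop-Gromov comparisons survive, with an error term, when the Ricci tensor is bounded below only in $L^p$, $p>n/2$. Wu \cite{Wu} carried their estimates over to the Bakry-\'Emery Ricci tensor. We begin by recalling his result.

Let $(M,g)$ be a complete Riemannian manifold of dimension $n\ge2$, let $f\in C^\infty(M)$, and put $d\mu=e^{-f}dv$ and $\Ric_f=\Ric+\mathrm{Hess}\,f$. For $H\in\mathbb R$ let
\[
\rho:={\Ric^H_f}_-=\big((n-1)H-\text{the least eigenvalue of }\Ric_f\big)_+ .
\]
Fix $x\in M$ and use polar coordinates $(t,\theta)$ at $x$. Write $dv=\cA\,dt\,d\theta$ and $\cA_f=e^{-f}\cA$, extended by zero past the cut locus, and let $V_f(x,r)=\mu(B(x,r))$. The mean curvature of the geodesic spheres is $m=\cA'/\cA$, and $m_f=m-\partial_rf=\cA_f'/\cA_f$. In the model space it is $m_H=(n-1)\sn_H'/\sn_H$, where $\sn_H''+H\sn_H=0$, $\sn_H(0)=0$ and $\sn_H'(0)=1$. Put $t_0=\frac{\pi}{2\sqrt H}$ if $H>0$, and $t_0=\infty$ otherwise. Given $a\ge0$ and a weight $\omega$, define
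\[
\|\phi\|_{p,\omega}(r):=\Big(\int_{B(x,r)}|\phi|^p\,\omega\,e^{-at}d\mu\Big)^{\frac1p},
\qquad \|\phi\|_p(r):=\|\phi\|_{p,1}(r).
\]

\begin{thmA}[Wu \cite{Wu}; Petersen-Wei \cite{PW} for $f=0$]
Suppose $\partial_rf\ge-a$ along the minimal geodesics from $x$. If $p>n/2$ and $r\le t_0$, then
\[
\|(m_f-m_H-a)_+\|_{2p}(r)\le\Big[\frac{(n-1)(2p-1)}{2p-n}\,\|\rho\|_p(r)\Big]^{\frac12}.
\]
\end{thmA}

The pointwise theory of Wei and Wylie \cite{WW} has a second case, $|f|\le k$, which Theorem A does not cover. Wu gave an estimate for arbitrary $f$ in \cite[Theorem 4.1]{Wu}, but its error term does not vanish when $\rho=0$ and $f$ is constant. He asked for an estimate without this defect. In \cite{Wu2} he treated bounded $f$ under a different hypothesis, a bound for $\int\rho\,dt$ along every minimal geodesic from $x$. Recently Ye and Zhu \cite{YZ} replaced the pointwise gradient bound by an $L^{2p}$ bound on $(|\nabla f|-a)_+$ when $H\le0$. See also \cite{WY,ZZ} for other conditions on $f$ under pointwise curvature bounds.

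In this paper we remove both the hypothesis on $f$ and the restriction on $r$ from Theorem A. To treat all cases together, choose $h\in C^\infty(M)$ and $a\ge0$ with
\begin{equation}\label{split}
\partial_r(f-h)\ge-a\quad\text{along the minimal geodesics from }x.
\end{equation}
This does not restrict $f$, since one may take $h=f$ and $a=0$. Set
\[
J(t):=\sn_H(\min\{t,t_0\}),\qquad \ell(t):=\sqrt{|H|}\,(t-t_0)_+,
\]
\[
\bar m_H:=(n-1)\Big(\frac{J'}J-H(t-t_0)_+\Big).
\]
Thus $\bar m_H=m_H$ and $\ell=0$ on $(0,t_0]$. For $H>0$, $\bar m_H$ is the weighted mean curvature of a hemisphere continued by a cylinder with Gaussian weight. Along each geodesic from $x$ consider the average
\[
\hat h(t):=\frac1{\sn_H(t)}\int_0^t\sn_H'(t-2\tau)\,h(\tau)\,d\tau\qquad(t\le t_0),
\]
and continue it past $t_0$ as an affine function with the same slope. For $H=0$ it is the mean of $h$ over $[0,t]$. With $\lambda:=\frac{4p-n-1}{n-1}$, our error term and weight are
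\[
\varphi:=(m_f-\bar m_H-a+2\hat h')_+,\qquad
\omega:=\exp\Big((1+\lambda)h-2\lambda\hat h-\frac{(n-1)\lambda}{2}\ell^2\Big).
\]

\begin{theorem}[Mean curvature comparison estimate I]\label{main}
Let $(M,g,e^{-f}dv)$ be any $n$-dimensional smooth metric measure space, and choose $h,a$ as in \eqref{split}. For all $p>n/2$, $H\in\mathbb R$ and $r>0$,
\begin{equation}\label{main1}
\|\varphi\|_{2p,\omega}(r)\le\Big[\frac{(n-1)(2p-1)}{2p-n}\,\|\rho\|_{p,\omega}(r)\Big]^{\frac12}.
\end{equation}
Moreover, along each geodesic from $x$, before its cut point,
\begin{equation}\label{main2}
\big(\varphi^{2p-1}\omega\cA_f\big)(r)\,e^{-ar}\le(2p-1)^p\Big(\frac{n-1}{2p-n}\Big)^{p-1}\int_0^r\rho^p\,\omega\cA_fe^{-at}dt .
\end{equation}
\end{theorem}

\begin{remark}
(1) For $h=0$ and $r\le t_0$ this is Theorem A with its pointwise companion in \cite{Wu}, which is due to Aubry \cite{Au} when $f=0$. The choice $h=f$, $a=0$ answers Wu's question: nothing is assumed on $f$, and if $\rho=0$ and $f$ is constant we recover $m\le m_H$ on $(0,t_0]$.

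(2) For $H>0$ and $t_0<r<2t_0$, the second half of \cite[Theorem 1.1]{Wu} asserts an estimate for $(m_f-m_H-a)_+$. That estimate fails in general. On $\mathbb R^n$ with $f=(n-1)H|\cdot|^2/2$ and $x=0$, we have $\rho=0$ and $\partial_rf\ge0$. Yet $m_f$ is bounded near $2t_0$, while $m_H\to-\infty$. Theorem \ref{main} with $h=0$ is a correct substitute.
\end{remark}

When $h$ is bounded, so are $\hat h$ and $\log\omega$ on $(0,t_0]$. We obtain an integral version of both cases of Wei-Wylie's comparison. Their model has dimension $n+4k$, but the range of $p$ is still $p>n/2$.

\begin{corollary}\label{bdd}
Assume \eqref{split} and $|h|\le k$; for example, $h=f$, $a=0$ and $|f|\le k$. If $p>n/2$ and $r\le t_0/2$, then
\[
\Big\|\Big(m_f-\frac{n-1+4k}{n-1}\,m_H-a\Big)_+\Big\|_{2p}(r)
\le e^{\frac{12k}{n-1}}\Big[\frac{(n-1)(2p-1)}{2p-n}\,\|\rho\|_p(r)\Big]^{\frac12}.
\]
\end{corollary}

For $H\le0$ the inequality \eqref{split} may also be violated in the integral sense.

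\begin{theorem}[Mean curvature comparison estimate II]\label{mainII}
Let $H\le0$ and $p>n/2$. Let $f,h\in C^\infty(M)$ and $a\ge0$ be arbitrary, and put $\gamma:=(-\partial_r(f-h)-a)_+$. For all $r>0$,
\[
\|\varphi\|_{2p,\omega}(r)\le\Big[\frac{(n-1)(2p-1)}{2p-n}\,\|\rho\|_{p,\omega}(r)\Big]^{\frac12}
+\frac{4p(n-1)}{2p-n}\,\|\gamma\|_{2p,\omega}(r).
\]
\end{theorem}

For $h=0$ we have $\omega=1$ and $\gamma\le(|\nabla f|-a)_+$. This case strengthens the mean curvature estimate of Ye and Zhu \cite[Proposition 3.2]{YZ}, which controls $\|t^{1/2p}\varphi\|_{2p}$ and $\|\varphi\|_{2p-1}$ but not $\|\varphi\|_{2p}$.

We turn to volumes. For $k\ge0$ let
\[
\bar\cA:=J^{n-1}e^{at+2k\ell-(n-1)\ell^2/2},\qquad
\bar V(r):=|S^{n-1}|\int_0^r\bar\cA\,dt .
\]
For $r\le t_0$, $\bar V(r)$ does not depend on $k$ and equals the model volume $V_H^a(r)$ of \cite{WW,Wu}.

\begin{theorem}[Relative volume comparison estimate I]\label{volI}
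Assume \eqref{split} and $|h|\le k$. For all $p>n/2$, $H\in\mathbb R$ and $0<r\le R<\infty$,
\[
\Big(\frac{V_f(x,R)}{\bar V(R)}\Big)^{\frac1{2p-1}}-\Big(e^{4k}\,\frac{V_f(x,r)}{\bar V(r)}\Big)^{\frac1{2p-1}}
\le C\,\big(\|\rho\|_p(R)\big)^{\frac p{2p-1}},
\]
where
\[
C:=\Big(\frac{n-1}{(2p-1)(2p-n)}\Big)^{\frac{p-1}{2p-1}}e^{\frac{12k(1+\ell(R))}{n-1}}
\int_0^R\big(|S^{n-1}|J^{n-1}\big)^{-\frac1{2p-1}}e^{\ell^2}dt<\infty .
\]
\end{theorem}

For $k=0$ and $R\le t_0$ this contains \cite[Theorem 1.3]{Wu}, because $V_H^a(t)\le t\,e^{at}|S^{n-1}|J^{n-1}(t)$. For $\rho=0$ and $H=a=0$ it is the known Euclidean volume comparison for bounded potentials; see \cite{Ya,MW}.

Some condition on $f$ is needed to compare volumes, as linear functions on $\mathbb R^n$ show. However, it need not be pointwise, and it need not involve derivatives. For $1\le s<\infty$, $s'=s/(s-1)$ and a ball $B$, define
\[
[h]_{s,B}:=\Big(\frac1{\mu(B)}\int_Be^{s'h}d\mu\Big)^{\frac1{s'}}\Big/\Big(\frac1{\mu(B)}\int_Be^{h}d\mu\Big),
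\]
with $\sup_Be^h$ as the numerator if $s=1$. For $h=f$,
\[
[f]_{s,B}^s=\Big(\frac1{v(B)}\int_Be^{-f}dv\Big)\Big(\frac1{v(B)}\int_Be^{\frac f{s-1}}dv\Big)^{s-1}
\]
is the Muckenhoupt $A_s$ characteristic \cite{Mu} of the density on $B$. Let $\sigma\ge s$ and $N=N(n,s)$ be given by
\begin{equation}\label{Ndef}
(n-1)\sigma(\sigma-s)=s-1,\qquad N:=1+(n-1)\sigma^2 .
\end{equation}
Then $N(n,1)=n$, and $N\sim(n-1)s^2$ as $s\to\infty$.

\begin{theorem}[Relative volume comparison estimate II]\label{volII}
Assume \eqref{split} and $[h]_{s,B(x,R)}\le K$. If $p>N/2$, then for all $0<r\le R$,
\begin{equation}\label{volIIeq}
V_f(x,R)\le C\Big[\Big(\frac Rr\Big)^NV_f(x,r)+R^{2p}\int_{B(x,R)}\rho^p\,d\mu\Big].
\end{equation}
Here $C$ depends only on $n,p,s,K$ and upper bounds for $aR$ and $|H|R^2$.
\end{theorem}

To our knowledge this is new even when $\Ric_f\ge0$. It implies volume doubling (Corollary \ref{doub}). Our last result shows that the estimates are sharp.

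\begin{theorem}[Sharpness]\label{sharp}
{\rm(1)} For all $n\ge2$, $p>n/2$, $H$, $a$ and $r$, the constant in \eqref{main1} cannot be decreased, even when $f=h=0$.

{\rm(2)} Let $n\ge3$, $s\ge1$ and $N'<N$. There are spaces with $\Ric_f\ge0$ on $B=B(x,R_i)$, $R_i\to\infty$, for which $[f]_{s,B}$ is bounded and $V_f(x,R_i)/(R_i^{N'}V_f(x,1))\to\infty$.

{\rm(3)} Let $n\ge3$, $s\ge1$, $H=0$ and $1\le p\le N/2$. There is a sequence of spaces for which $[f]_{s,B(x,2)}$ is bounded and
\[
\frac1{V_f(x,2)}\Big[V_f(x,1)+\int_{B(x,2)}\rho^p\,d\mu\Big]\to0 .
\]
\end{theorem}

We do not know whether $N$ is optimal when $n=2$, and we have not optimized the exponential factors in $k$.

Theorems \ref{main} and \ref{mainII} and Corollary \ref{bdd} are proved in Section \ref{s2}. Sections \ref{s3} and \ref{s4} contain the two volume comparisons, and Section \ref{s5} contains the examples. From now on $d:=n-1$ and $q:=2p-1$, so that $1+\lambda=2q/d$.

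\section{Mean curvature comparison estimates}\label{s2}

We use the multiplier method of Petersen-Wei \cite{PW} and Aubry \cite{Au}. The correction $2\hat h'$ comes from Wei-Wylie's integration of the Riccati inequality against $\sn_H^2$ \cite{WW}. Exponential integrating factors in $f$ occur in \cite{WY} and \cite[Section 4]{Wu}. The new step is to keep the term $(m-m_H)^2$, which the pointwise argument discards, and to use it to absorb the derivative of the weight.

Fix a geodesic from $x$ and work before its cut point. The Bochner formula gives the usual inequality
\begin{equation}\label{ricc}
m_f'\le-\frac{m^2}d-dH+\rho .
\end{equation}
Put $\zeta:=J'/J\ge0$. For all $t>0$,
\begin{equation}\label{model}
\bar m_H'=-d\zeta^2-dH,\qquad \zeta\cdot(t-t_0)_+=0,\qquad \hat h''=\zeta\,(h'-2\hat h').
\end{equation}
To check the last identity for $t\le t_0$, differentiate the integral defining $\sn_H\hat h$ twice. This gives $(\sn_H\hat h)''+H\sn_H\hat h=\sn_H'h'$, which is the claim. For $t\ge t_0$ both sides vanish. Note also that $\hat h$ is smooth at $t=0$, so $\varphi$ is bounded on $B(x,r)$ by the ordinary Laplacian comparison on this relatively compact ball.

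Set
\[
u:=\partial_r(f-h)+a,\qquad \xi:=m-d\zeta,\qquad \cW:=\omega\cA_fe^{-at},\qquad c:=\frac{2p-n}{d}.
\]

\begin{lemma}\label{key}
For arbitrary $f,h,a$, on the set $\{\varphi>0\}$ we have
\begin{align}
\varphi'&\le\rho-\frac{\xi^2}d-2\zeta(\varphi+u),\label{k1}\\
\frac{\cW'}{\cW}&=\frac{2q}d(\xi-u)-\lambda\varphi+d\zeta .\label{k2}
\end{align}
\end{lemma}

\begin{proof}
On this set the definitions give
\begin{equation}\label{xi}
\xi=\varphi+u+(h'-2\hat h')-dH(t-t_0)_+ .
\end{equation}
By \eqref{ricc} and \eqref{model},
\[
\varphi'\le\rho-\frac{m^2-d^2\zeta^2}d+2\zeta(h'-2\hat h')
=\rho-\frac{\xi^2}d-2\zeta\big(\xi-(h'-2\hat h')\big).
\]
Now \eqref{xi} gives \eqref{k1}. Next,
\begin{align*}
\frac{\cW'}{\cW}&=m_f-a+(1+\lambda)h'-2\lambda\hat h'-\lambda dH(t-t_0)_+\\
&=\varphi+d\zeta+(1+\lambda)\big(h'-2\hat h'-dH(t-t_0)_+\big).
\end{align*}
By \eqref{xi} the last bracket equals $\xi-\varphi-u$, which proves \eqref{k2}.
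\end{proof}

Since $\lambda-q/d=c$, we also have
\begin{equation}\label{square}
-\frac qd\,\xi^2+\frac{2q}d\,\xi\varphi-\lambda\varphi^2=-\frac qd(\xi-\varphi)^2-c\varphi^2\le-c\varphi^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Here $u\ge0$. By Lemma \ref{key} and \eqref{square},
\[
(\varphi^q\cW)'\le\varphi^{q-1}\cW\big[q\rho-c\varphi^2-(2q-d)\zeta\varphi\big]
\le q\rho\varphi^{2p-2}\cW-c\varphi^{2p}\cW .
\]
As $q>1$, this also holds where $\varphi=0$. Since $\varphi^q\cW\to0$ as $t\to0$, integration and H\"older's inequality give
\[
(\varphi^q\cW)(r)+c\int_0^r\varphi^{2p}\cW\,dt
\le q\Big(\int_0^r\rho^p\cW\,dt\Big)^{\frac1p}\Big(\int_0^r\varphi^{2p}\cW\,dt\Big)^{1-\frac1p}.
\]
Hence $\int_0^r\varphi^{2p}\cW\le(q/c)^p\int_0^r\rho^p\cW$. Inserting this on the right side gives \eqref{main2}. The integral bound extends up to the cut point by monotone convergence, and integrating it over $\theta$ gives \eqref{main1}.
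\end{proof}

\begin{proof}[Proof of Corollary \ref{bdd}]
For $t\le t_0$ the kernel defining $\hat h$ is nonnegative and has mass one. Thus
\begin{equation}\label{hatk}
|\hat h|\le k\quad\text{on }(0,t_0].
\end{equation}
By \eqref{model}, $(2J^2\hat h')'=(J^2)'h'$. So for $t\le t_0$,
\begin{equation}\label{parts}
2J^2\hat h'=(J^2)'h-\int_0^t(J^2)''h\,d\tau .
\end{equation}
On $(0,t_0/2]$ we have $(J^2)''\ge0$, hence $|2\hat h'|\le4k\zeta=4k\,m_H/d$. The function to be estimated is therefore at most $\varphi$. Finally $|\log\omega|\le(1+3\lambda)k\le12pk/d$, and \eqref{main1} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainII}]
Now $u\ge-\gamma$, $\zeta>0$ and $-\zeta'=\zeta^2+H\le\zeta^2$. We replace $\varphi^q$ by
\[
\Phi:=\frac{\varphi^{2p}}{\varphi+\zeta}.
\]
Where $\varphi>0$, put $b:=\varphi/(\varphi+\zeta)\in(0,1)$. Then $\Phi'/\Phi\le(2p-b)\varphi'/\varphi+\zeta$, and $q\le2p-b\le2p$. By Lemma \ref{key} and \eqref{square},
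\[
\frac{(\Phi\cW)'}{\Phi\cW}\le(2p-b)\frac\rho\varphi-c\varphi-(2q-d-1)\zeta+\Big(\frac{4p\zeta}\varphi+\frac{2q}d\Big)\gamma .
\]
We have $2q-d-1\ge q-d\ge c$, $2q/d\le4p$ and $(2p-b)b\le q$. Multiplying by $\Phi\cW$ gives
\[
(\Phi\cW)'\le\big[q\rho\varphi^{2p-2}-c\varphi^{2p}+4p\gamma\varphi^{2p-1}\big]\cW .
\]
Integrate in $t$ and $\theta$ and apply H\"older's inequality. For $X=\|\varphi\|_{2p,\omega}(r)$ we obtain $cX^2\le q\|\rho\|_{p,\omega}(r)+4p\|\gamma\|_{2p,\omega}(r)X$, and the theorem follows.
\end{proof}

\section{Volume comparison estimate I}\label{s3}

In this section we integrate \eqref{main2} along each geodesic. The correction $2\hat h'$ is the derivative of a controlled function, so it costs only a constant factor and does not raise the dimension.

\begin{proof}[Proof of Theorem \ref{volI}]
If $H>0$, then $(J^2)'(t_0)=0$ and $\int_0^{t_0}|(J^2)''|\,dt=2/\sqrt H$. So \eqref{parts} gives $|\hat h'|\le k\sqrt H$ on $[t_0,\infty)$. Combine this with \eqref{hatk}. For every $H$ we get $|\hat h|\le k_R:=k(1+\ell(R))$ on $(0,R]$, and the function $P:=2\hat h+2k\ell$ satisfies
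\begin{equation}\label{P}
P\ge-2k,\qquad P(t_1)-P(t_2)\le4k\quad\text{for }t_1\le t_2 .
\end{equation}
Let $\bar Q:=\cA_f/\bar\cA$ and $Q:=e^P\bar Q$. Then $Q'/Q=m_f-\bar m_H-a+2\hat h'\le\varphi$, and
\[
\Big(\frac Q{\cW}\Big)^{\frac1q}=J^{-\frac dq}\exp\Big(\frac2d(2\hat h-h)+\ell^2\Big)\le J^{-\frac dq}e^{\frac{6k_R}d+\ell^2}.
\]
Put $I(\theta):=\int_0^R\rho^p\cA_fe^{-at}dt$. Since $\omega\le e^{(1+3\lambda)k_R}$, estimate \eqref{main2} yields
\[
(Q^{\frac1q})'\le\frac1q(\varphi^q\cW)^{\frac1q}\Big(\frac Q\cW\Big)^{\frac1q}
\le\Big(\frac1{qc}\Big)^{\frac{p-1}q}e^{\frac{(1+3\lambda)k_R}q+\frac{6k_R}d}\,I^{\frac1q}J^{-\frac dq}e^{\ell^2}.
\]
The right side is integrable at $t=0$ because $q>d$. Integrate from $t_1$ to $t_2$ and multiply by $e^{-P(t_2)/q}$. Using \eqref{P} and $3(1+\lambda)/q=6/d$, we get
\begin{equation}\label{ray}
\bar Q(t_2,\theta)^{\frac1q}\le\big(e^{4k}\bar Q(t_1,\theta)\big)^{\frac1q}+C\big(|S^{n-1}|\,I(\theta)\big)^{\frac1q}
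\end{equation}
for $t_1\le t_2\le R$, with $C$ as in the theorem. This remains true if $t_2$ lies past the cut point, since the left side is then zero.

For $b\in(0,1)$ define $t_1(b)\le t_2(b)$ by $\bar V(t_1)=b\bar V(r)$ and $\bar V(t_2)=b\bar V(R)$. The means of $\bar Q(t_1(b),\theta)$ and $\bar Q(t_2(b),\theta)$ over $(0,1)\times S^{n-1}$ are $V_f(x,r)/\bar V(r)$ and $V_f(x,R)/\bar V(R)$. Taking $L^q$ norms in \eqref{ray} and using Minkowski's inequality completes the proof.
\end{proof}

\section{Volume comparison estimate II}\label{s4}

In this section $h$ is not assumed bounded. We estimate an auxiliary measure, proportional to $e^{\kappa h}\mu$ up to bounded factors, and then return to $\mu$ by H\"older's inequality. Put
\[
\kappa:=\frac{2\sigma}{2\sigma-1},\quad\alpha:=d\kappa,\quad\beta:=d(\kappa-1),\quad
q_0:=\frac{\alpha^2}{4\beta}=\frac{d\sigma^2}{2\sigma-1},
\]
\[
\vartheta:=1-\frac\kappa{s'}=\frac{2\sigma-s}{s(2\sigma-1)}\in(0,1].
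\]
By \eqref{Ndef}, $N=s(1+d\sigma)$ and $(1+d\sigma)(2\sigma-s)=d\sigma^2+2\sigma-1$. Hence
\begin{equation}\label{thetaN}
q_0+1=\vartheta N .
\end{equation}
Let $p_1:=\vartheta p$ and $q_1:=2p_1-1$. The hypothesis $p>N/2$ says exactly that $q_1>q_0$. Note that $q_0\ge1$, so $p_1>1$.

By scaling we may assume $R=1$. Let $H_-=\max\{-H,0\}$ and define
\[
U:=\cA_fe^{-dH_-t^2/2},\qquad G:=c_*\,e^{h-at+dH_-t^2/2},\qquad\nu:=G^\kappa U .
\]
The constant $c_*>0$ will be chosen later. Fix a direction $\theta$, and let $T$ be the minimum of $1$ and the cut time. On $(0,T)$ put
\[
y:=\frac1d(\log U)'=\frac{m_f}d-H_-t,\qquad z:=\frac1d(\log GU)' .
\]
By \eqref{split} we have $z\le m/d$. So \eqref{ricc} gives
\begin{equation}\label{yz}
y'\le\rho-z_+^2,\qquad\frac{\nu'}\nu=\alpha z-\beta y .
\end{equation}
For $0<r\le1$ set
\[
\cE:=r^{-q_0-1}\int_0^{\min\{r,T\}}\nu\,dt+\int_0^T\rho^{p_1}\nu\,dt,\qquad\eta:=\int_0^T\rho^pU\,dt .
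\]

The first lemma bounds $\nu$ wherever $U$ grows at a definite rate.

\begin{lemma}\label{L1}
If $r/2\le t<T$ and $y(t)\ge1$, then $\nu(t)\le C\cE$, where $C=C(n,p,s)$.
\end{lemma}

\begin{proof}
Let $\Psi(y)$ be positive for $y>0$ and zero for $y\le0$. Suppose that $E:=y\Psi_y/\Psi$ takes values in $(q_0,q_1]$. For $y>0$ we have $\alpha z-Ez_+^2/y\le\beta q_0y/E$. So \eqref{yz} gives
\begin{equation}\label{Psi}
(\Psi(y)\nu)'\le\frac{\Psi\nu}y\Big[q_1\rho-\frac\beta{q_1}(E-q_0)y^2\Big].
\end{equation}
Let $2c_1:=\beta(q_1-q_0)/q_1$. We make two choices of $\Psi$, both of class $C^1$.

For $\Psi_1=y_+^{q_1}$, \eqref{Psi} and Young's inequality give
\[
(\Psi_1\nu)'\le C\rho^{p_1}\nu-c_1y_+^{q_1+1}\nu .
\]
Next let $\epsilon:=(q_1-q_0)/(p_1-1)$, and for $y>0$ put $X:=y^2/(1+y^\epsilon)$ and $\Psi_0:=yX^{p_1-1}$. Then $\Psi_0\le y^{q_0}$ and $E-q_0=(q_1-q_0)/(1+y^\epsilon)$. Hence
\[
(\Psi_0\nu)'\le X^{p_1-1}(q_1\rho-2c_1X)\nu\le C\rho^{p_1}\nu .
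\]
Now consider
\[
L:=\min\{t/r,1\}^{q_1+1}\big(\Psi_0+r^{q_1-q_0}\Psi_1\big)\nu .
\]
For $t>r$ we have $L'\le C\rho^{p_1}\nu$. For $t<r$, with $Y:=ty_+$,
\begin{align*}
L'&\le C\rho^{p_1}\nu+r^{-q_0-1}\big[(q_1+1)(Y^{q_0}+Y^{q_1})-c_1Y^{q_1+1}\big]\nu\\
&\le C\rho^{p_1}\nu+Cr^{-q_0-1}\nu .
\end{align*}
Since $y=O(1/t)$, we have $L\to0$ as $t\to0$. Therefore $L\le C\cE$. If $t\ge r/2$ and $y\ge1$, then $L\ge2^{-q_1-1}\Psi_0(1)\nu$, because $\Psi_0$ is increasing.
\end{proof}

The second lemma extends this bound to the rest of the geodesic, apart from a small fraction of its mass.

\begin{lemma}\label{L2}
For every $\Lambda\ge4$ there is $C=C(n,p,s,\Lambda)$ such that
\[
\int_0^T\min\{U,\nu\}\,dt\le\frac{2e^d}\Lambda\int_0^TU\,dt+e^d\eta+C\cE .
\]
\end{lemma}

\begin{proof}
If $T\le r$, then $\int_0^T\nu\le\cE$. So assume $T>r$, and choose $r_1\in[r/2,r]$ with $\nu(r_1)\le\frac2r\int_0^r\nu\le2\cE$. The interval $(0,r_1)$ contributes at most $\cE$. By Lemma \ref{L1}, the set $\{t\ge r_1:y\ge1\}$ contributes at most $C\cE$.

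Let $(t_1,t_2)$ be a component of $\{t\in(r_1,T):y<1\}$. Either $t_1=r_1$ or $y(t_1)=1$, so $\nu(t_1)\le C\cE$. On this component $Ue^{-dt}$ decreases. Thus the part where $Ue^{-dt}>\eta$ is an interval $(t_1,t_3)$, possibly empty, and on the rest $U\le e^d\eta$.

Suppose $(t_1,t_3)$ is nonempty. On it $U>\eta$, so $\int_{t_1}^{t_3}\rho^p\le1$ and hence $\int_{t_1}^{t_3}\rho\le1$. Define
\[
F(t):=1-y(t)+\int_{t_1}^t\rho\,d\tau .
\]
Then $F\ge0$, $F'\ge z_+^2$ and $-F\le y\le2-F$. Let $t_4$ be the supremum of those $t\in(t_1,t_3)$ for which $(t-t_1)F(t)\le\Lambda$. For $t\in(t_1,t_4)$,
\[
\int_{t_1}^tz\le\sqrt{(t-t_1)F(t)}\le\sqrt\Lambda,\qquad\int_{t_1}^ty\ge-(t-t_1)F(t)\ge-\Lambda .
\]
So \eqref{yz} gives $\nu(t)\le e^{\alpha\sqrt\Lambda+\beta\Lambda}\nu(t_1)\le C\cE$ there.

If $t_4<t_3$, put $D:=t_4-t_1\le1$. On $(t_4,t_3)$ we have $F\ge\Lambda/D$, hence $y\le2-\Lambda/D\le-\Lambda/(2D)$. Also $U\ge e^{-d}U(t_4)$ on $(t_1,t_4)$. Therefore
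\[
\int_{t_4}^{t_3}U\,dt\le\frac{2D}{d\Lambda}\,U(t_4)\le\frac{2e^d}\Lambda\int_{t_1}^{t_4}U\,dt .
\]
The components are disjoint and have total length at most one. Summing over them proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volII}]
Let $\langle\cdot\rangle$ denote the mean over $B(x,1)$ for the measure $U\,dt\,d\theta$. This measure is comparable to $\mu$, with constants depending on $n$ and $H$. Choose $c_*$ so that $\langle G\rangle=1$. The hypothesis on $h$ gives $\langle G^{s'}\rangle^{1/s'}\le K'$ (that is, $G\le K'$ if $s=1$), where $K'=K'(n,K,a,H)$. By H\"older's inequality,
\[
1=\langle G\rangle\le\tfrac12+K'\langle1_{\{G\ge1/2\}}\rangle^{1/s}.
\]
Hence $\langle\min\{1,G^\kappa\}\rangle\ge2^{-\kappa}(2K')^{-s}=:2c_0$.

Choose $\Lambda\ge4$ with $2e^d/\Lambda\le c_0$, and integrate Lemma \ref{L2} over $\theta$. Using \eqref{thetaN}, and then H\"older's inequality with $\kappa/s'=1-\vartheta$, we get
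\begin{align*}
c_0&\le e^d\langle\rho^p\rangle+C\big[r^{-\vartheta N}\langle1_{B(x,r)}G^\kappa\rangle+\langle\rho^{\vartheta p}G^\kappa\rangle\big]\\
&\le e^d\langle\rho^p\rangle+C(K')^\kappa\Big[\big(r^{-N}\langle1_{B(x,r)}\rangle\big)^\vartheta+\langle\rho^p\rangle^\vartheta\Big].
\end{align*}
So $r^{-N}\langle1_{B(x,r)}\rangle+\langle\rho^p\rangle$ is bounded below by a positive constant with the stated dependence. This is \eqref{volIIeq}.
\end{proof}

\begin{corollary}[Volume doubling estimate]\label{doub}
Assume \eqref{split}, $p>N/2$, and $[h]_{s,B(x,r)}\le K$ for all $r\le R$. Let $C\ge1$ be the constant in \eqref{volIIeq}. If $R^{2p}\int_{B(x,R)}\rho^pd\mu\le V_f(x,R)/(4C^2)$, then
\[
\frac{V_f(x,r_2)}{V_f(x,r_1)}\le2C\Big(\frac{r_2}{r_1}\Big)^N\qquad\text{for }0<r_1\le r_2\le R .
\]
\end{corollary}

\begin{proof}
By \eqref{volIIeq}, $V_f(x,R)\le2C(R/r_2)^NV_f(x,r_2)$. Since $2p>N$, it follows that $r_2^{2p}\int_{B(x,r_2)}\rho^pd\mu\le V_f(x,r_2)/(2C)$. Now apply \eqref{volIIeq} on $B(x,r_2)$.
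\end{proof}

\section{Sharpness of the comparison estimates}\label{s5}

All our examples are thin warped products. Take smooth functions $y,z$ on $(0,\infty)$ with $y=z=1/t$ near $0$. Define, up to constant factors,
\[
\cA=w^d=\exp\Big(d\int z\Big),\qquad\cA_f=\exp\Big(d\int y\Big),\qquad f=\log(\cA/\cA_f).
\]
For the metric $dt^2+\delta^2w^2g_{S^d}$, the radial and tangential eigenvalues of $\Ric_f$ are
\[
-d(y'+z^2)\qquad\text{and}\qquad(d-1)\frac{1-\delta^2w'^2}{\delta^2w^2}-\frac{w''}w+\frac{f'w'}w .
\]
If $n\ge3$ and $\delta$ is small, the second exceeds any given constant on a given bounded range of $t$. If $n=2$ and $f=0$, the two agree. In both cases
\[
\rho=d\,(H+y'+z^2)_+
\]
on that range. The factor $\delta^d$ cancels from all the inequalities under study.

Near $t=0$ the metric is a cone of small angle and $f$ is constant. Round off the vertex by a concave warping function, and let $x$ be the new pole. This gives a complete smooth space with nonnegative curvature on the rounded part. It changes the volume and curvature integrals by arbitrarily little.

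We may also allow finitely many corners and jumps in $y$ and $z$, provided that $y$ only jumps downward. Indeed, one can smooth them on arbitrarily short intervals while keeping $y$ and $z$ bounded and $y'$ bounded above. The integrals again change by arbitrarily little.

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Let $b:=q/d>1$ and $\tau:=t-r/2+\varepsilon$, with $\varepsilon$ small. Take
\[
y=z=\max\{1/t,\,b/\varepsilon\}\quad(t\le r/2),\qquad y=z=b/\tau\quad(t\ge r/2).
\]
Normalize so that $f=0$ and $\cA=\tau^{2p-1}$ for $t\ge r/2$. On $(0,r/2)$ we have $\int\cA\le\varepsilon^{2p}$ and $\rho=O(\varepsilon^{-2})$, so $\int\rho^p\cA=O(1)$ there. On $(r/2,r)$,
\[
\varphi=\frac{2p-1}\tau+O(1),\qquad\rho=\frac{(2p-1)(2p-n)}{(n-1)\,\tau^2}+O(1).
\]
Both $\varphi^{2p}\cA$ and $\rho^p\cA$ are therefore constant multiples of $1/\tau$, up to bounded errors. Their integrals grow like $\log(1/\varepsilon)$, and the weight $\omega e^{-at}$ is continuous and positive. Hence
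\[
\liminf_{\varepsilon\to0}\frac{\|\varphi\|_{2p,\omega}^2(r)}{\|\rho\|_{p,\omega}(r)}\ge\frac{(n-1)(2p-1)}{2p-n}.
\]

(2) For $s=1$ take $\mathbb R^n$ with $f=0$. For $s>1$ choose $\sigma_1\in(1,\sigma)$ with $1+d\sigma_1^2>N'$. Take a smooth $z$ with
\[
z=\frac1t\ \text{ on }(0,1],\qquad z=\frac{\sigma_1}t\ \text{ on }[2\sigma_1^2,\infty),\qquad\int_1^{2\sigma_1^2}z^2\,dt=\frac12 .
\]
Put $y:=\int_t^\infty z^2$. Then $y=1/t$ on $(0,1]$ and $y'+z^2=0$. So $\Ric_f\ge0$ on $B(x,R)$ when $\delta=\delta(R)$ is small.

For large $t$ the densities $\cA$, $\cA_f$ and $\cA e^{f/(s-1)}$ are multiples of powers of $t$, with exponents
\[
e_1=d\sigma_1,\qquad e_2=d\sigma_1^2,\qquad e_3=d\sigma_1-\frac{d(\sigma_1^2-\sigma_1)}{s-1}.
\]
We have $e_3>-1$ because $\sigma_1<\sigma$, and $e_2+(s-1)e_3=se_1$. Hence $[f]_{s,B(x,R)}$ is bounded as $R\to\infty$. On the other hand, $V_f(x,R)/V_f(x,1)$ is comparable to $R^{1+d\sigma_1^2}$.

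(3) By H\"older's inequality it suffices to treat $p=N/2$. Let $\tau:=t-1$, $0<\varepsilon<l<1/2$ and $b:=l^n$. Take
\[
\begin{cases}
y=z=1/\tau,&\tau\ge l,\\
y=(\sigma^2+b)/\tau,\quad z=(\sigma+b)/\tau,&\varepsilon\le\tau<l,\\
y=z=\max\{1/t,\ (\sigma^2+b)/\varepsilon\},&0<t<1+\varepsilon .
\end{cases}
\]
The only jump of $y$ is downward. Normalize so that $\cA=\cA_f=\tau^d$ for $\tau\ge l$; there $\rho=0$.

On the middle interval we have $\rho\le Cb\tau^{-2}$ and, by \eqref{Ndef},
\[
\cA_f=l^d(\tau/l)^{N-1+db},\qquad\cA e^{\frac f{s-1}}=l^d(\tau/l)^{db-1}.
\]
(If $s=1$, then $f=0$ everywhere and the second density is not needed.) Since $l^d\int_0^l(\tau/l)^{db-1}d\tau=1/d$, on this interval
\[
\int\cA e^{\frac f{s-1}}\,dt\le\frac1d,\qquad\int\rho^{N/2}\cA_f\,dt\le Cb^{N/2}l^{-N}=Cl^{N(n-2)/2}.
\]

On $(0,1+\varepsilon)$, $f$ is constant, $y\ge1/\varepsilon$ and $\rho\le C\varepsilon^{-2}$. So each of the densities $\cA$, $\cA_f$ and $\cA e^{f/(s-1)}$ has integral at most $\varepsilon$ times its value at $1+\varepsilon$. This is at most $l^n$ in each case. In the same way, on this interval
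\[
\int\rho^{N/2}\cA_f\,dt\le Cl^{n-N}(\varepsilon/l)^{db}.
\]

Let $l\to0$, choosing $\varepsilon=\varepsilon(l)$ so small that the last quantity tends to zero. Then $\int_0^2\cA$ and $\int_0^2\cA_f$ tend to $1/n$, and $[f]_{s,B(x,2)}$ stays bounded. Since $n\ge3$, both $\int_0^1\cA_f$ and $\int_0^2\rho^{N/2}\cA_f$ tend to zero. This proves (3).
\end{proof}

\end{document}
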